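\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrmA}{Theorem 1}
\newtheorem*{thrmB}{Theorem 2}
\newtheorem*{coro*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BKL}[1]{B_{#1}^{+*}}
\newcommand{\PS}{Property~$\mathbf{S}$}
\newcommand{\SL}{\mathtt{ShortLex}}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The three order types of dual braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the order type of the dual braid monoid for every left-invariant ordering of the braid group $B_n$ that well-orders it. The ordinals that occur are exactly $\omega$, $\omega^{\omega^{n-3}}$ and $\omega^{\omega^{n-2}}$. For the Dehornoy ordering, and all other Nielsen--Thurston orderings, we also compute the order type of every monoid generated by finitely many conjugates of the Artin generators. The proofs rely on the fixed points of braid groups acting on the line.
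\end{abstract}

\maketitle

By an \emph{ordering} of the braid group $B_n$ we mean a linear ordering invariant under left multiplication. A \emph{half twist} is a conjugate of an Artin generator, and an ordering has \emph{\PS} if all half twists are larger than $1$. Laver~\cite{La} proved that the Dehornoy ordering $<_D$ of~\cite{De} has this property. With Higman's Lemma~\cite{Hi}, he deduced that $<_D$ well-orders every monoid generated by finitely many half twists. His argument does not identify the ordinal.

The ordinal is known for two such monoids. Burckel~\cite{Bu} found $\omega^{\omega^{n-2}}$ for the positive monoid $B_n^+$. Fromentin~\cite{Fr} described $<_D$ on the dual monoid $\BKL n$ of~\cite{BKL} by a recursive $\SL$ rule, and obtained the same value. Ito~\cite{It1,It2} extended both results to the Nielsen--Thurston orderings of finite type, giving a partial answer to a question of~\cite{DDRW}. These orderings form finitely many conjugacy classes, and each proof uses a normal form adapted to the ordering.

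Our main result covers all orderings at once.

\begin{thrmA}
Let $<$ be an ordering of $B_n$, with $n\ge3$, and let $m$ be the largest integer such that the subgroup $B_m$ is bounded above in $(B_n,<)$.

$(i)$ The monoid $\BKL n$ is well-ordered by $<$ if and only if $B_n^+$ is, if and only if $<$ has \PS.

$(ii)$ In that case, both monoids have order type $\omega^{\omega^{m-1}}$.

$(iii)$ The values of $m$ for orderings with \PS\ are exactly $1$, $n-2$ and $n-1$.
\end{thrmA}

\begin{coro*}
For $n\ge3$, the ordinals that arise as the type of $\BKL n$ under an ordering of $B_n$ are exactly
\[
\omega,\qquad \omega^{\omega^{n-3}},\qquad \omega^{\omega^{n-2}}.
\]
Every Nielsen--Thurston ordering, of finite or infinite type, gives the last one.
\end{coro*}

(The first two ordinals coincide for $n=3$.) We shall also see that Fromentin's $\SL$ rule persists, in a limiting form, for every ordering that gives the largest ordinal (Proposition~\ref{P:ShortLex}).

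The same tools determine the ordinal for all the monoids in Laver's theorem. View $B_n$ as the mapping class group of a hyperbolic disc $\DD$ with $n$ punctures. A half twist $s$ is supported in a twice-punctured disc bounded by a geodesic $c_s$. Call a nonempty finite set $P$ of half twists \emph{connected} if $\bigcup_{s\in P}c_s$ is connected. Filling in the holes of a regular neighbourhood of this union gives a disc, which we isotope to a disc $D(P)$ with geodesic boundary. The \emph{height} of $P$ is the largest $h$ for which there are connected sets $P_1\subset\dots\subset P_h\subseteq P$ with $D(P_1)\subsetneq\dots\subsetneq D(P_h)$.

\begin{thrmB}
Let $<$ be a Nielsen--Thurston ordering of $B_n$, with $n\ge3$, and let $S$ be a nonempty finite set of half twists. Number its connected components $S_1,\dots,S_r$ so that $g_1<\dots<g_r$, where $g_j$ is the product of the elements of $S_j$ in any order. Then the monoid generated by $S$ has order type
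\[
\omega^{\omega^{h_1-1}+\dots+\omega^{h_r-1}},
\]
where $h_j$ is the height of $S_j$. This ordinal is at most $\omega^{\omega^{n-2}}$, with equality whenever $S$ contains the Artin generators.
\end{thrmB}

One might expect the bound $\omega^{\omega^{n-2}}$ to survive when the ordering and the monoid vary together. We show that it does not: already in $B_4$, every ordinal $\omega^{\omega^k}$ with $k$ finite then occurs (Proposition~\ref{P:Joint}).

We use no normal form. Upper bounds come from the maximal order types of de Jongh and Parikh~\cite{JP}, which were applied to sets of reals generated by monotone maps in~\cite{BNP}. Lower bounds come from accumulation points of orbits. The boundedness of $B_{n-1}$ was singled out by Ba, Clay and Ghaswala~\cite{BCG}, in a genus zero counterpart of the rigidity theorem of Mann and Wolff~\cite{MW}. They proved that it forces, up to sign, the translation numbers of the Dehornoy ordering. Part $(iii)$ of Theorem~1 says how far this boundedness can fail under \PS.

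Section~\ref{S:Setting} translates orderings into actions on the line, and Section~\ref{S:Estimates} contains the ordinal estimates. Section~\ref{S:Key} excludes the values $2\le m\le n-3$. Theorem~1 is proved in Section~\ref{S:Main}, and Theorem~2 in Section~\ref{S:Laver}.

\section{The general setting}\label{S:Setting}

\subsection{Braids}

For $1\le k\le n$, we identify $B_k$ with the subgroup of $B_n$ generated by $\sigma_1,\dots,\sigma_{k-1}$. We write $E^+$ for the monoid generated by a set $E$ of braids. A braid in $B_k\setminus B_{k-1}$ is $<_D$-larger than $1$ if and only if it is a product of letters $\sigma_{k-1}$ and elements of $B_{k-1}$.

The monoid $\BKL n$ is generated by the half twists
\[
a_{p,q}=a_{q,p}=\sigma_p\cdots\sigma_{q-2}\,\sigma_{q-1}\,\sigma_{q-2}^{-1}\cdots\sigma_p^{-1}\qquad(1\le p<q\le n),
\]
which correspond to the chords between $n$ punctures in convex position. Generators with disjoint chords commute, and we have~\cite{BKL}
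\begin{equation}\label{E:Triangle}
a_{p,q}a_{q,r}=a_{q,r}a_{p,r}=a_{p,r}a_{p,q}\qquad(p<q<r).
\end{equation}
For $p_1<\dots<p_k$, some inner automorphism of $B_n$ maps $a_{i,j}$ to $a_{p_i,p_j}$ for all $i<j\le k$: it suffices to carry one convex hull onto the other.

Put $\delta_k=\sigma_1\cdots\sigma_{k-1}$ and $T_k=\delta_k^k$. In $B_k$ we have $\delta_ka_{p,q}\delta_k^{-1}=a_{p+1,q+1}$, with indices modulo $k$. The full twist $T_k$ is central in $B_k$, and every element of $B_k$ becomes positive when multiplied by a large power of $T_k$. The classical formula $T_k^{-1}T_{k+1}=\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$ gives $T_{k+1}^{-1}T_{k+2}=\sigma_{k+1}T_k^{-1}T_{k+1}\sigma_{k+1}$. As $T_k$ commutes with $\sigma_{k+1}$ and $T_{k+1}$, we obtain
\begin{equation}\label{E:Lantern}
T_{k+2}\,T_k=(T_{k+1}\sigma_{k+1})^2.
\end{equation}

\subsection{Positive actions}

\begin{defi}
An action of $B_n$ by increasing homeomorphisms of $\R$ is \emph{positive} if $\sigma_1x\ge x$ holds for all $x$. For a set $E$ of braids, $\Fix E$ is the set of common fixed points of its elements, and an \emph{$E$-interval} is a component of $\R\setminus\Fix E$.
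\end{defi}

In a positive action, $sx\ge x$ holds for every half twist $s$ and every $x$.

\begin{lemm}\label{L:Basic}
Consider a positive action of $B_n$.

$(i)$ Let $E$ be a finite set of half twists, and $g$ a product of elements of $E$ in which each of them occurs. Then $\Fix g=\Fix E$. For $x$ in an $E$-interval $I$, the sequence $(g^jx)_{j\in\Z}$ increases from $\inf I$ to $\sup I$. In particular, $\Fix\delta_k=\Fix T_k=\Fix B_k$.

$(ii)$ If a subset of $B_k$ has a fixed point in a $B_k$-interval $I$, then its fixed points accumulate at both ends of $I$.

$(iii)$ If $2\le k\le n-2$ and $B_k$ has a fixed point, then $B_k$ and $\sigma_{k+1}$ have a common fixed point.
\end{lemm}

\begin{proof}
No factor of $g$ moves a point to the left, so $g$ fixes $x$ only if all its factors do. This gives $(i)$. For $(ii)$, apply the powers of $T_k$ to one fixed point.

For $(iii)$, we may assume that $B_n$ has no fixed point. Being conjugate to $\sigma_1$, the braid $\sigma_{k+1}$ has fixed points, and they are unbounded above by $(ii)$. So, for $x$ in $\Fix B_k$, the sequence $\sigma_{k+1}^jx$ converges to a fixed point of $\sigma_{k+1}$. This sequence stays in the closed set $\Fix B_k$.
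\end{proof}

\begin{lemm}\label{L:Nested}
Let $f,g$ be commuting increasing homeomorphisms of $\R$, and assume that an $f$-interval $I$ meets a $g$-interval $J$. Then either $I=J$, or one of them contains both ends of the other. The larger interval is invariant under $f$ and $g$.
\end{lemm}

\begin{proof}
If $I\ne J$, we may assume that an end $e$ of $I$ lies in $J$. The points $g^je$ are fixed by $f$ and accumulate at both ends of $J$, so $J$ contains both ends of $I$. Finally, $fJ$ is a $g$-interval containing $I$, so it is $J$.
\end{proof}

An action and a point $x_0$ \emph{realize} an ordering $<$ if $\beta<\gamma$ is equivalent to $\beta x_0<\gamma x_0$. The following is a form of the usual dynamical realization.

\begin{lemm}\label{L:Real}
$(i)$ Every ordering with \PS\ is realized by a positive action with $\Fix B_n=\emptyset$ and a point $x_0$.

$(ii)$ Conversely, given such an action and any point $x_0$, compare braids by their values at $x_0$ and break ties using $<_D$. The result is an ordering with \PS.

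$(iii)$ In both situations, $B_k$ is bounded above if and only if it has a fixed point.
\end{lemm}

\begin{proof}
$(i)$ The lexicographically ordered set $B_n\times\mathbb{Q}$ is isomorphic to $\mathbb{Q}$. Left multiplication on the first factor therefore extends to an action on $\R$. It is positive because $\sigma_1\gamma>\gamma$ holds for all $\gamma$. The point $x_0=(1,0)$ realizes the ordering, and its orbit is unbounded in both directions.

Point $(ii)$ holds because $<_D$ is an ordering with \PS.

$(iii)$ If $B_k$ is bounded above, then so is $B_kx_0$, whose supremum is a fixed point. If $B_k$ has a fixed point, it has one, $x$, above $x_0$ by Lemma~\ref{L:Basic}. For $j$ large we have $T_n^jx_0>x$, and then $T_n^j$ bounds $B_k$.
\end{proof}

The next observation is a version of the uniqueness of orderings of $B_k$ relative to $B_{k-1}$ proved in~\cite{BCG}.

\begin{lemm}\label{L:Rigid}
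In a positive action, let $x$ be fixed by $B_{k-1}$ and not by $\sigma_{k-1}$. For $\beta,\gamma$ in $B_k$, we have $\beta x<\gamma x$ if and only if $\beta<_D\gamma$ and $\beta^{-1}\gamma\notin B_{k-1}$.
\end{lemm}

\begin{proof}
A product of elements of $B_{k-1}$ and of at least one letter $\sigma_{k-1}$ moves $x$ to the right. If $\beta^{-1}\gamma\notin B_{k-1}$, this applies to $\beta^{-1}\gamma$ when $\beta<_D\gamma$, and to its inverse otherwise. If $\beta^{-1}\gamma\in B_{k-1}$, then $\beta x=\gamma x$.
\end{proof}

\subsection{Nielsen--Thurston actions}\label{SS:NT}

Let $\Sigma$ be an oriented hyperbolic surface of finite area with one geodesic boundary component. Choose a point $*$ on a lift $L$ of $\partial\Sigma$. The compactified universal cover is a closed disc, and its boundary circle minus the closure of $L$ is a line, identified with $\R$. The mapping class group of $\Sigma$ acts on this line through the lifts that fix $L$ pointwise. For a suitable orientation of the line, the following hold~\cite{SW}.

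\smallskip
(N1) The positive Dehn twist $t_c$ about a simple closed geodesic $c$ satisfies $t_cx\ge x$, with strict inequality exactly when the geodesic from $*$ to $x$ meets a lift of $c$. Thus the $t_c$-intervals are cut off by the lifts of $c$ that no other lift separates from $*$. For $c=\partial\Sigma$, the only $t_c$-interval is $\R$.

(N2) If a homeomorphism is the identity along the projection of a path from $*$ to $x$, then its class fixes $x$.
\smallskip

For $\Sigma=\DD$ we get an action of $B_n$, which is positive because $\sigma_1^2$ is a positive Dehn twist. The \emph{Nielsen--Thurston orderings} are those realized by its points with trivial stabilizer. They include $<_D$~\cite{SW}. By (N1) the group $B_n$ has no fixed point, and by (N2) the group $B_{n-1}$ has one. So these orderings have \PS\ and satisfy $m=n-1$.

\section{Two ordinal estimates}\label{S:Estimates}

In this section we fix an ordering of $B_n$ realized by a positive action and a point $x_0$. We put $\lambda_k=\omega^{\omega^k}$.

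\subsection{The upper estimate}

A partially ordered set $X$ is a \emph{well partial order} if all its linear extensions are well-orderings, and $o(X)$ then denotes the supremum of their types. This ordinal does not increase when passing to a subset or to a monotone image. By~\cite{JP}, we have
\[
o(X\sqcup Y)=o(X)\oplus o(Y),\qquad o(X\times Y)=o(X)\otimes o(Y),
\]
where $\oplus$ and $\otimes$ are the natural sum and product.

Write $\beta\preceq\gamma$ if $\beta x\le\gamma x$ holds for all $x$. This partial order on $B_n$ is invariant under multiplication on both sides, and $<$ extends it. Inserting half twists in a word makes the braid $\preceq$-larger.

\begin{defi}
A subset $X$ of $B_n$ is \emph{$k$-small} if $(X,\preceq)$ is a well partial order with $o(X)<\lambda_k$. A subset $E$ of a finite set $S$ of half twists is \emph{dominant} in $S$ if each element of $S$ is $\preceq$ some element of $E^+$.
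\end{defi}

Finite sets are $0$-small. The ordinals below $\lambda_k$ are closed under $\oplus$ and $\otimes$, so $X\cup Y$ and $XY$ are $k$-small whenever $X$ and $Y$ are. We now adapt the classical estimate for words on a finite alphabet.

\begin{lemm}\label{L:Words}
Let $S$ be a nonempty finite set of half twists such that $E^+$ is $k$-small for every non-dominant $E\subseteq S$. Then, for each $\beta$ in $S^+$, the set
\[
X_\beta=\{\gamma\in S^+\mid\beta\not\preceq\gamma\}
\]
is $k$-small. Moreover $o(S^+)\le\lambda_k$, so $S^+$ is $(k+1)$-small.
\end{lemm}

\begin{proof}
Let $U$ be the union of the monoids $E^+$ with $E$ non-dominant. Choose $\ell\ge1$ such that, for each dominant $E$, the braid $\beta$ is $\preceq$ a product of at most $\ell$ elements of $E$. Put $N=\ell\,2^{|S|}$.

Read a word on $S$ representing $\gamma$ from left to right, and close a block as soon as its set of letters is dominant. Each block represents an element of $US$, and the remainder an element of $U$. If there are at least $N$ blocks, then $\ell$ of them have the same set of letters $E$. Every word of length at most $\ell$ on $E$ is then a scattered subword, whence $\beta\preceq\gamma$. So $X_\beta$ is contained in the $k$-small set $\bigcup_{j<N}(US)^jU$.

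In any linear extension of $(S^+,\preceq)$, the predecessors of $\beta$ lie in $X_\beta$, so they form a well-ordered set of type less than $\lambda_k$. The extension is therefore a well-ordering of type at most $\lambda_k$.
\end{proof}

As $S$ is dominant in itself, an induction recovers the known bound
\begin{equation}\label{E:Higman}
o(S^+)\le\lambda_{|S|-1}.
\end{equation}
For dual monoids, the relations give much more. If $\pi$ is a partition of $\{1,\dots,n\}$, let $S_\pi$ consist of the $a_{p,q}$ with $p,q$ in the same block.

\begin{lemm}\label{L:Partition}
If $\pi$ has $n-k$ blocks, then $S_\pi^+$ is $k$-small.
\end{lemm}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. View $E\subseteq S_\pi$ as a graph on $\{1,\dots,n\}$, and let $\pi'$ be the partition into its components. If $\pi'\ne\pi$, then $E^+\subseteq S_{\pi'}^+$ is $(k-1)$-small. If $\pi'=\pi$, then $E$ is dominant. Indeed, \eqref{E:Triangle} implies $a_{p,r}\preceq a_{p,q}a_{q,r}a_{p,q}$ for all distinct $p,q,r$, and we apply this along the paths of $E$. We conclude by Lemma~\ref{L:Words}.
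\end{proof}

\begin{lemm}\label{L:Noncrossing}
For every $x$, the generators $a_{p,q}$ that fix $x$ form a set $S_\pi$, where $\pi$ is a noncrossing partition.
\end{lemm}

\begin{proof}
Any two of the three generators in \eqref{E:Triangle} generate a group containing the third, so we do obtain a partition. After a conjugation, it remains to show that a point $x$ fixed by $a_{1,3}$ and $a_{2,4}$ is fixed by $B_4$.

Assume it is not, and restrict the action of $B_4$ to the $B_4$-interval containing $x$. Conjugation by $\delta_4$ exchanges $a_{1,3}$ and $a_{2,4}$, so $a_{1,3}$ fixes all points $\delta_4^jx$. Its conjugate $\sigma_1$ has a fixed point in the interval, so Lemma~\ref{L:Basic}$(iii)$ provides a point $y$ of the interval fixed by $\sigma_1$ and $\sigma_3$. Then $\delta_4y=\sigma_1\sigma_2\sigma_1^{-1}y=a_{1,3}y$. Choose $j$ with $\delta_4^jx\le y<\delta_4^{j+1}x$. We obtain $a_{1,3}y<\delta_4^{j+1}x\le\delta_4y$, a contradiction.
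\end{proof}

\begin{prop}\label{P:Upper}
If $B_{m+1}$ has no fixed point, then $\BKL n$ has type at most $\lambda_{m-1}$.
\end{prop}

\begin{proof}
For $z$ in $\R$, let $M_z$ be the monoid generated by the $a_{p,q}$ that fix $z$. No conjugate of $B_{m+1}$ fixes $z$, so the blocks of the associated partition have at most $m$ elements. By Lemma~\ref{L:Noncrossing}, the monoids attached to these blocks commute, and $M_z$ is their product. By Lemma~\ref{L:Partition}, each of them is $(m-1)$-small, and hence so is $M_z$.

Choose an open interval $V_z$ around $z$ that is disjoint from its image under each generator moving $z$. Given $y\ge x_0$, cover $[x_0,y]$ by intervals $V_{z_1},\dots,V_{z_N}$. Let $\beta$ in $\BKL n$ satisfy $\beta x_0\le y$, and apply the letters of a word for $\beta$ to $x_0$ one at a time. This produces a nondecreasing sequence in $[x_0,y]$. A step that starts and ends in $V_{z_i}$ uses a letter of $M_{z_i}$, and the sequence never returns to an interval it has left. So $\beta$ belongs to
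\[
\bigl(G\cdot(M_{z_1}\cup\dots\cup M_{z_N})\bigr)^N,
\]
where $G$ consists of $1$ and the generators. This set is $(m-1)$-small. Hence every proper initial segment of $\BKL n$ has type less than $\lambda_{m-1}$.
\end{proof}

\subsection{The lower estimate}\label{SS:Lower}

Fix a finite set $S$ of half twists. The set $A=S^+x_0$ is well-ordered by \eqref{E:Higman}, and has the same type as $S^+$. For an ordinal $\alpha$, let $W_\alpha$ be the set of all $x$ in $\R\cup\{+\infty\}$ such that $A\cap(y,x]$ has type at least $\omega^\alpha$ for every $y<x$. These sets decrease with $\alpha$, they are stable under $S^+$, and $W_0$ contains $x_0$. If $W_\alpha$ is nonempty, then $S^+$ has type at least $\omega^\alpha$.

\begin{defi}
An open interval $I$ has \emph{gain} $\xi$ if, for every $\alpha$ such that $I$ meets $W_\alpha$, the point $\sup I$ lies in $W_{\alpha+\xi}$.
\end{defi}

\begin{lemm}\label{L:Gain}
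Let $I$ be an $E$-interval, with $E\subseteq S$.

$(i)$ The interval $I$ has gain $1$.

$(ii)$ Let $\xi\ge1$. If $I$ meets $W_{\alpha+\xi}$ whenever it meets $W_\alpha$, then $I$ has gain $\xi\omega$.
\end{lemm}

\begin{proof}
Assume that $I$ meets $W_\alpha$. Put $\alpha_j=\alpha$ in case $(i)$, and $\alpha_j=\alpha+\xi j$ in case $(ii)$. Then $I$ meets each $W_{\alpha_j}$. Using Lemma~\ref{L:Basic}$(i)$, we find points $y_j$ in $W_{\alpha_j}$ that increase strictly to $\sup I$. For $y<\sup I$, the interval $(y,\sup I]$ contains all $(y_{j-1},y_j]$ from some index $j_0$ on. Its intersection with $A$ thus has type at least $\sum_{j\ge j_0}\omega^{\alpha_j}$. This sum is $\omega^{\alpha+1}$ in the first case, and $\omega^{\alpha+\xi\omega}$ in the second.
\end{proof}

\begin{prop}\label{P:Lower}
Assume that $S$ contains $\sigma_1,\dots,\sigma_{k-1}$, with $k\ge2$. Then every $B_k$-interval containing a fixed point of $B_{k-1}$ has gain $\omega^{k-2}$.
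\end{prop}

\begin{proof}
For $k=2$ this is Lemma~\ref{L:Gain}$(i)$. Assume $k\ge3$, let $I$ be such an interval, and let $x$ lie in $I\cap W_\alpha$. The fixed points of $B_{k-1}$ accumulate at $\sup I$. Let $u$ be the least of them with $u\ge x$. Then $u$ lies in $I\cap W_\alpha$, by Lemma~\ref{L:Gain}$(i)$ if $u\ne x$.

The point $v=\sigma_{k-1}u$ also lies in $I\cap W_\alpha$. It differs from $u$, and it is fixed by $B_{k-2}$. It is not fixed by $\sigma_{k-2}$, for otherwise we would have
\[
\sigma_{k-1}v=\sigma_{k-1}\sigma_{k-2}\sigma_{k-1}u=\sigma_{k-2}\sigma_{k-1}\sigma_{k-2}u=v,
\]
whence $u=v$. So $v$ lies in a $B_{k-1}$-interval $J$, which has gain $\omega^{k-3}$ by induction. Then $\sup J$ lies in $I\cap W_{\alpha+\omega^{k-3}}$, and Lemma~\ref{L:Gain}$(ii)$ applies.
\end{proof}

\section{A Key Lemma}\label{S:Key}

The estimates above will give the order type in terms of $m$. The restriction on $m$ comes from the following result.

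\begin{prop}[Key Lemma]\label{P:Key}
Assume $m\ge2$. In a positive action of $B_{m+3}$, if $B_m$ has a fixed point, then so does $B_{m+1}$.
\end{prop}

Throughout this section we assume, for a contradiction, that $F=\Fix B_m$ is nonempty and that $B_{m+1}$ has no fixed point. We write $\delta$ for $\delta_{m+1}$ and $T$ for $T_{m+1}$. Both move every point to the right. The set $F$ is invariant under $T$, so all $B_m$-intervals are bounded.

\subsection{Principal intervals}

Put $F'=\delta F=\Fix\{\sigma_2,\dots,\sigma_m\}$. We have
\begin{equation}\label{E:Step}
\sigma_1u=\delta u>u\qquad\text{for $u$ in $F'$}.
\end{equation}
So each point of $F'$ lies in a $B_m$-interval. We call the $B_m$-intervals that meet $F'$ \emph{principal}.

\begin{lemm}\label{L:Principal}
The principal intervals form a single orbit under the powers of $T$.
\end{lemm}

\begin{proof}
As $T$ preserves $F$ and $F'$, it permutes the principal intervals. Take $z$ in $F$ and put $z_j=\delta^jz$. Then $z_1$ lies in $F'$, so $z_2=\sigma_1z_1$. Applying $\delta^{j-1}$ gives $z_{j+1}=\sigma_jz_j$ for $1\le j\le m$. Hence $\sigma_j$ has no fixed point in $[z_j,z_{j+1}]$, and $F'$ misses $[z_2,z_{m+1}]$.

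Since $z_{m+1}=Tz_0$, a power of $T$ takes any given point of $F'$ to a point $u$ of $(z_0,z_2)$. By \eqref{E:Step}, we have $\sigma_1u>z_1$. So $[u,\sigma_1u]$ meets $[z_1,\sigma_1z_1]$. Neither segment contains a fixed point of $\sigma_1$, so $u$ and $z_1$ lie in the same $B_m$-interval.
\end{proof}

Let $C$ be the centralizer of $B_{m+1}$ in $B_{m+3}$. Its elements preserve $F$ and $F'$, and commute with $T$. By Lemma~\ref{L:Principal}, there is a homomorphism $\tau\colon C\to\Z$ such that $gI=T^{\tau(g)}I$ for every principal interval $I$. If $\tau(g)>0$, then $g^jI$ tends to $\pm\infty$ as $j$ does, so $g$ moves every point to the right. Likewise, $g$ moves every point to the left if $\tau(g)<0$. Now $\sigma_{m+2}$ belongs to $C$ and has a fixed point, being conjugate to $\sigma_1$. Therefore
\begin{equation}\label{E:Tau}
\tau(T)=1,\qquad\tau(\sigma_{m+2})=0.
\end{equation}

\subsection{Proof of the Key Lemma}\leavevmode

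\smallskip
\noindent{\bf Case 1:} $m=2$. The group $\langle\sigma_2,\sigma_3\rangle$ is conjugate to $B_3$, so it has no fixed point. A point $u$ of $F'=\Fix\sigma_2$ therefore lies in a $\sigma_1$-interval $I$ and in a $\sigma_3$-interval $J$. By Lemma~\ref{L:Nested}, we have $\sigma_3I=I$ or $\sigma_1J=J$. Conjugation by Garside's braid $\Delta_4$ exchanges $\sigma_1$ and $\sigma_3$ and fixes $\sigma_2$. So, in the second case, $\Delta_4J$ is a principal interval invariant under $\sigma_3$.

In both cases, some principal interval is invariant under $\sigma_3$. By \eqref{E:Tau}, it is also invariant under $\sigma_4$. Its ends are then fixed by $\langle\sigma_3,\sigma_4\rangle$, another conjugate of $B_3$. This is a contradiction.

\smallskip
\noindent{\bf Case 2:} $m\ge3$. Put $a=\sigma_{m+1}$ and $\eta=\delta_{m+2}=\delta a$. We first find a principal interval invariant under $a$. By Lemma~\ref{L:Basic}$(iii)$, some point $y$ is fixed by $B_m$ and $a$. The points $y_j=\eta^jy$ increase strictly, and we have
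\[
y_1=\delta_m\sigma_my=\delta_m\sigma_m\delta_m^{-1}y=a_{1,m+1}\,y.
\]
Applying $\eta^j$, which rotates indices modulo $m+2$, we obtain
\[
y_{j+1}=a_{j-1,j+1}\,y_j\qquad\text{for $2\le j\le m-1$}.
\]
These generators belong to $B_m$, so $[y_2,y_m]$ lies in one $B_m$-interval $I$. The point $y_2$ is fixed by $\eta^2\sigma_{m-1}\eta^{-2}=a$. As $a$ commutes with $B_m$, we get $aI=I$. So $e=\inf I$ is fixed by $B_m$ and $a$, and $\eta e=\delta e$ belongs to $F'$. Since $e<\eta e<\eta y_2=y_3\le y_m$, the point $\eta e$ lies in $I$. Thus $I$ is principal.

Next, put $\zeta=T_{m+2}^2T_{m+3}^{-1}$. This braid commutes with $B_{m+2}$. Relation \eqref{E:Lantern} for $k=m+1$, together with \eqref{E:Tau}, gives $\tau(\zeta)=1$. So the principal intervals are the $\zeta^jI$, and all of them are invariant under $a$. They are also invariant under $T_m$. Relation \eqref{E:Lantern} for $k=m$ reads $T_{m+2}T_m=(Ta)^2$, and therefore gives $\tau(T_{m+2})=2$.

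Finally, using $\eta^{m+2}=T_{m+2}$, we see that the braids
\[
(\eta^{-2}\zeta)^{m+2}=T_{m+2}^{-2}\,\zeta^{m+2}
\qquad\text{and}\qquad
(\zeta^{-1}\eta^m)^{m+2}=\zeta^{-m-2}\,T_{m+2}^m
\]
both lie in $C$ and have image $m-2>0$ under $\tau$. They move every point to the right, and hence so do $\eta^{-2}\zeta$ and $\zeta^{-1}\eta^m$. It follows that $y_2<\zeta y<y_m$, so $\zeta y$ lies in $I$. But $\zeta y$ is fixed by $B_m$. This contradiction completes the proof.\qed

\section{Proof of the main result}\label{S:Main}

\subsection{The intermediate value}

The Key Lemma fails with one strand fewer. To see this, we lift braids to a cyclic branched cover, as in the work of Birman and Hilden~\cite{BH}, and cap off all its boundary circles but one.

\begin{prop}\label{P:Exotic}
For $n\ge4$, there is a positive action of $B_n$ in which $B_{n-2}$ has a fixed point and $B_{n-1}$ has none.
\end{prop}

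\begin{proof}
Regard the punctures $p_1,\dots,p_n$ as marked points, and consider the $n$-fold cover $\Sigma_n$ of the disc given by $v^n=\prod_i(u-p_i)$. Let $\Sigma_k$ be the preimage of the disc supporting $B_k$. It is connected, it has $\gcd(n,k)$ boundary circles, and its Euler characteristic is $n-k(n-1)$.

Every braid preserves the total winding number of a loop about the marked points. So it has a unique lift that fixes $\partial\Sigma_n$ pointwise. Let $\Sigma$ be obtained by gluing discs to $n-1$ of the $n$ boundary circles of $\Sigma_n$. We have $\chi(\Sigma)=\chi(\Sigma_{n-1})<0$. Extending lifts by the identity, we obtain a homomorphism from $B_n$ to the mapping class group of $\Sigma$, and hence an action on $\R$ as in Section~\ref{SS:NT}.

The lift of $T_k^n$ is the product of the $\gcd(n,k)$th powers of the positive Dehn twists about the boundary circles of $\Sigma_k$. For $k=2$, (N1) gives $\sigma_1^{2n}x\ge x$ for all $x$, so the action is positive.

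For $k<n$, the complement of $\Sigma_k$ in $\Sigma$ is connected, because the cover is totally ramified over $p_n$. For $k=n-1$ it has Euler characteristic $0$, so it is an annulus. Hence $T_{n-1}^n$ acts as the twist about $\partial\Sigma$, which has no fixed point.

For $k=n-2$ the complement has negative Euler characteristic. Its fundamental group injects into that of $\Sigma$, since $\Sigma_{n-2}$ is connected and is not a disc. It therefore contains a loop, based at the projection of $*$, that is not homotopic to a power of $\partial\Sigma$. The lift of this loop starting at $*$ ends at a point of $\R$, which is fixed by $B_{n-2}$ according to (N2).
\end{proof}

\subsection{Proof of Theorem 1}

$(i)$ \PS\ implies that $\BKL n$ is well-ordered, by Lemma~\ref{L:Real} and \eqref{E:Higman}, and then so is its subset $B_n^+$. If \PS\ fails, then $\sigma_1\gamma<\gamma$ holds for some $\gamma$. Multiplying by a power of $T_n$, we may assume that $\gamma$ is positive. Then $(\sigma_1^j\gamma)_{j\ge0}$ is an infinite descending sequence in $B_n^+$.

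$(ii)$ Realize the ordering as in Lemma~\ref{L:Real}. Then $B_m$ has a fixed point and $B_{m+1}$ has none. By Proposition~\ref{P:Upper}, the type of $\BKL n$ is at most $\lambda_{m-1}$. Now take $S=\{\sigma_1,\dots,\sigma_{n-1}\}$ and $k=m+1$ in Proposition~\ref{P:Lower}. The interval $\R$ has gain $\omega^{m-1}$ and meets $W_0$, so the type of $B_n^+$ is at least $\lambda_{m-1}$. As $B_n^+\subseteq\BKL n$, both types equal $\lambda_{m-1}$.

$(iii)$ The Key Lemma excludes $2\le m\le n-3$. The value $n-1$ is attained by the Nielsen--Thurston orderings. By Lemma~\ref{L:Real}, the value $1$ comes from the action in which every $\sigma_i$ is the translation $x\mapsto x+1$. For $n\ge4$, the value $n-2$ comes from Proposition~\ref{P:Exotic}. This proves Theorem~1 and its Corollary.\qed

\subsection{The $\SL$ rule}

For $k\ge3$, Fromentin~\cite{Fr} attaches to each braid of $\BKL k$ a finite sequence in $\BKL{k-1}$, its $\phi_k$-splitting. He proves that $<_D$ compares braids as the $\SL$-extension of $<_D$ compares their splittings. His theorem transfers to other orderings as follows.

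\begin{prop}\label{P:ShortLex}
Let $<$ be an ordering with \PS\ and $m\ge2$. Let $\beta,\gamma$ in $\BKL{m+1}$ satisfy $\beta^{-1}\gamma\notin B_m$. Then the $\phi_{m+1}$-splitting of $\beta$ precedes that of $\gamma$ in the $\SL$-extension of $<_D$ if and only if $\beta\,\delta_m^j<\gamma\,\delta_m^j$ holds for all large $j$.
\end{prop}

\begin{proof}
In a realization given by Lemma~\ref{L:Real}, the points $\delta_m^jx_0$ converge to a point $x$ fixed by $B_m$ and not by $\sigma_m$. By Lemma~\ref{L:Rigid}, the points $\beta x$ and $\gamma x$ are distinct, and $\beta x<\gamma x$ is equivalent to $\beta<_D\gamma$. We conclude by continuity and Fromentin's theorem.
\end{proof}

\section{Other monoids generated by half twists}\label{S:Laver}

Until Section~\ref{SS:Joint}, we use the Nielsen--Thurston action of $B_n$ and a point $x_0$ with trivial stabilizer. For a disc $D$ in $\DD$ containing $k$ punctures, let $B(D)$ be the group of braids supported in $D$. It is conjugate to $B_k$, the twist about $\partial D$ corresponding to $T_k$.

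\subsection{Connected sets}

\begin{lemm}\label{L:Geometry}
Let $P$ be a connected set of half twists, and put $D=D(P)$.

$(i)$ We have $\Fix P=\Fix B(D)$.

$(ii)$ If $D'\subset D$ is a disc with fewer punctures, then the fixed points of $B(D')$ accumulate at both ends of every $P$-interval.

$(iii)$ Every element of $B(D)$ is $\preceq$ some element of $P^+$.

$(iv)$ If $x\notin\Fix P$, then each element of $P$ moves some point of $P^+x$.
\end{lemm}

\begin{proof}
$(i)$ Put $c=\partial D$. We have $P\subseteq B(D)$ and $\Fix B(D)=\Fix t_c$. Assume that $t_c$ moves $x$. Then the ends of some lift of $c$ separate $*$ from $x$ on the boundary circle. The outer frontier of $\bigcup_{s\in P}c_s$ is a closed path freely homotopic to $c$, so it has a lift with the same two ends. The geodesic from $*$ to $x$ meets this lift, and hence a lift of some $c_s$. By (N1), $s$ moves $x$.

$(ii)$ By $(i)$ and (N1), a $P$-interval $I$ is cut off by a lift of $c$ that can be reached from $*$ by a path projecting outside the interior of $D$. Continue this path by lifting a path in $D\setminus D'$ that runs straight into a cusp. Its end lies in $I$, and is fixed by $B(D')$ according to (N2). Now apply Lemma~\ref{L:Basic}$(ii)$.

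$(iii)$ After a conjugation, we may assume $B(D)=B_k$. By $(ii)$, each $P$-interval $I$ contains a point $x_I$ fixed by $B_{k-1}$, and necessarily moved by $\sigma_{k-1}$. Let $g$ be the product of the elements of $P$. Choose $N$ such that $T_k^2x_I<g^Nx_I$ holds for one interval $I$. By Lemma~\ref{L:Rigid}, it holds for all of them. Any $u$ in $I$ lies in some $[T_k^jx_I,T_k^{j+1}x_I]$, and then
\[
g^Nu\ge T_k^jg^Nx_I>T_k^{j+2}x_I\ge T_ku.
\]
Outside the $P$-intervals, both $g$ and $T_k$ are the identity. So we have $T_k\preceq g^N$. Finally, every element of $B_k$ is $\preceq$ a power of $T_k$.

$(iv)$ By connectedness, it suffices to show that, if $s$ moves a point $u$ and $c_t$ crosses $c_s$, then $t$ moves $s^ju$ for $j$ large. These points tend to an end $e$ of a lift of $c_s$. Lifts of $c_t$ cross that lift periodically and shrink to $e$, so some of them separate $*$ from $e$. Thus $t$ moves $e$, and all points near $e$.
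\end{proof}

We now fix the set $S$ of Theorem~2, and define gains with respect to it.

\begin{prop}\label{P:Connected}
Let $P\subseteq S$ be connected of height $h$.

$(i)$ The monoid $P^+$ is $h$-small and, for $\beta$ in $P^+$, the set $\{\gamma\in P^+\mid\beta\not\preceq\gamma\}$ is $(h-1)$-small.

$(ii)$ Every $P$-interval has gain $\omega^{h-1}$.
\end{prop}

\begin{proof}
We use induction on $h$. Note that a connected subset $Q$ of $P$ with $D(Q)\ne D(P)$ has height less than $h$, since any chain in $Q$ can be extended by $P$.

$(i)$ Let $E$ be non-dominant in $P$. By Lemma~\ref{L:Geometry}$(iii)$, each component $Q$ of $E$ satisfies $D(Q)\ne D(P)$. So $E^+$, which is the product of the commuting monoids $Q^+$, is $(h-1)$-small. (For $h=1$, the set $E$ is empty.) Apply Lemma~\ref{L:Words}.

$(ii)$ For $h=1$, use Lemma~\ref{L:Gain}$(i)$. For $h\ge2$, let $Q$ be the penultimate term of a longest chain in $P$. It has height $h-1$, and $D(Q)\subsetneq D(P)$. Assume that a $P$-interval $I$ meets $W_\alpha$. By Lemma~\ref{L:Geometry}$(iv)$, some point of $I\cap W_\alpha$ lies in a $Q$-interval $J$. Then $\sup J$ lies in $I$ by Lemma~\ref{L:Geometry}$(ii)$, and in $W_{\alpha+\omega^{h-2}}$ by induction. Apply Lemma~\ref{L:Gain}$(ii)$.
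\end{proof}

\subsection{Proof of Theorem 2}

Half twists in different components commute, so $S^+=S_r^+\cdots S_1^+$. Let $I_j$ be the $S_j$-interval containing $x_0$. We first show that these intervals are strictly nested.

Take $i\ne j$. The curves of one of the two components, say $S_j$, lie in the region outside the curves of the other that contains $\partial\DD$. So each $c_s$ with $s$ in $S_j$ can be isotoped off $D(S_i)$. If $D(S_i)$ were equal to $D(S_j)$, then $c_s$ would also lie in this disc, and would be its boundary. This would force $S_i=S_j=\{s\}$. So the two discs differ, and Lemma~\ref{L:Geometry}$(i)$ and (N1) give $I_i\ne I_j$. By Lemma~\ref{L:Nested}, one interval contains both ends of the other. If $I_j$ is the larger, then $g_j$ maps $I_i$ to another $g_i$-interval lying to its right, whence $g_ix_0<g_jx_0$. With our numbering, $I_{j+1}$ therefore contains both ends of $I_j$ for each $j<r$.

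Put $\alpha_0=0$ and $\alpha_j=\alpha_{j-1}+\omega^{h_j-1}$. Starting from $x_0\in W_0$, Proposition~\ref{P:Connected}$(ii)$ gives $\sup I_j\in W_{\alpha_j}$ for $j=1,\dots,r$ in turn. So $S^+$ has type at least $\omega^{\alpha_r}$.

For the converse, put $A_0=\{x_0\}$ and $A_j=S_j^+A_{j-1}$, a subset of $I_j$. Assume that $A_{j-1}$ has type at most $\omega^{\alpha_{j-1}}$. Given $y$ in $A_j$, choose $\beta$ in $S_j^+$ with $\beta x_0>y$, and put $X=\{\gamma\in S_j^+\mid\beta\not\preceq\gamma\}$. If $\gamma u\le y$ holds with $\gamma$ in $S_j^+$ and $u$ in $A_{j-1}$, then $\gamma x_0\le y$, so $\gamma$ lies in $X$. The points of $A_j$ up to $y$ thus lie in a monotone image of $X\times A_{j-1}$, and have type at most
\[
o(X)\otimes\omega^{\alpha_{j-1}}<\omega^{\alpha_j}.
\]
Here we used $o(X)<\lambda_{h_j-1}$, from Proposition~\ref{P:Connected}$(i)$, and the fact that $\xi<\omega^k$ implies $\xi\oplus\alpha<\alpha+\omega^k$. So $A_j$ has type at most $\omega^{\alpha_j}$, and the formula follows.

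Finally, the discs in a chain have increasing numbers of punctures, between $2$ and $n$. So $h_j\le n-1$, and equality forces $D(S_j)=\DD$, whence $I_j=\R$ and $j=r$. This gives $\alpha_r\le\omega^{n-2}$. If $S$ contains the Artin generators, the sets $\{\sigma_1,\dots,\sigma_i\}$ form a chain of length $n-1$, and equality holds.\qed

\subsection{Varying both the ordering and the monoid}\label{SS:Joint}

We close by showing that, for arbitrary orderings with \PS\ and arbitrary half twists, the bound \eqref{E:Higman} is optimal even on four strands.

\begin{prop}\label{P:Joint}
For every $k\ge1$, there are an ordering of $B_4$ with \PS\ and $k$ half twists that generate a monoid of type $\omega^{\omega^{k-1}}$.
\end{prop}

\begin{proof}
Let $\theta\colon B_4\to B_3$ fix $\sigma_1$ and $\sigma_2$, and map $\sigma_3$ to $\sigma_1$. Its kernel $K$ is free on $u=\sigma_3\sigma_1^{-1}$ and $v=\sigma_2u\sigma_2^{-1}$, see~\cite{GL}. The braid relations give $\sigma_1u\sigma_1^{-1}=u$ and $\sigma_1v\sigma_1^{-1}=u^{-1}v$. So the group $H=\theta^{-1}(B_2)=K\rtimes B_2$ has the presentation
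\[
\langle\,\sigma_1,\sigma_3,v\mid\sigma_1\sigma_3=\sigma_3\sigma_1,\ v\sigma_1v^{-1}=\sigma_3\,\rangle.
\]
Choose an odd integer $N\ge\max(5,k+1)$, and define $f\colon H\to B_N$ by $f(\sigma_1)=\sigma_1$, $f(\sigma_3)=\sigma_3$ and $f(v)=\delta_N^2$. Declare $\beta>1$ in each of the following cases:
\begin{itemize}
\item[--] $\beta\notin H$ and $\theta(\beta)>_D1$;
\item[--] $\beta\in H$ and $f(\beta)>_D1$;
\item[--] $\beta\in\ker f$ and $\beta>_D1$.
\end{itemize}
This defines an ordering of $B_4$, because $B_2$ is convex in $(B_3,<_D)$.

Let $s=\gamma\sigma_1\gamma^{-1}$ be a half twist. If $s\notin H$, then $s>1$, as $\theta(s)$ is a half twist. If $s\in H$, the exponent sum gives $\theta(s)=\sigma_1$, so $\theta(\gamma)$ commutes with $\sigma_1$. Then $s$ is the conjugate of $\sigma_1$ by $\gamma\,\theta(\gamma)^{-1}$, an element of $K$. Hence $f(s)$ is a half twist, and again $s>1$. So \PS\ holds.

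We have $f(v^j\sigma_1v^{-j})=a_{2j+1,2j+2}$, with indices modulo $N$. As $N$ is odd, we can choose $k$ half twists in $H$ whose images are $\sigma_1,\dots,\sigma_k$. The monoid they generate maps monotonically onto $(B_{k+1}^+,<_D)$, which has type $\lambda_{k-1}$. Its type is therefore at least $\lambda_{k-1}$, and \eqref{E:Higman} gives equality.
\end{proof}

\begin{rema}
Theorem~1 classifies order types, and not the orderings themselves. For $m=n-1$, Lemma~\ref{L:Rigid} shows that one orbit is always ordered as in the Nielsen--Thurston action. We leave open the classification, up to semiconjugacy, of the positive actions with $m=n-2$.
\end{rema}

\end{document}
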